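\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\abs}[1]{\lvert#1\rvert}
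\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform $p$-adic Nullstellens\"atze]{Uniform $p$-adic Nullstellens\"atze\\ and a Bound of Pfister Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $p$-adic analytic Nullstellensatz of Aschenbrenner and Srhir holds without denominators, and with an identity whose shape is fixed in advance: a single anisotropic form, depending only on $p$ and the dimension, serves for all ideals of convergent, formal, and restricted power series. We also bound the complexity of the solution to the $p$-adic version of Hilbert's 17th Problem in terms of $p$ and the dimension. In particular, function fields over $p$-adically closed fields have finite $p$-Pythagoras number.
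\end{abstract}

\maketitle

\section*{Introduction}

\noindent
By a theorem of Risler~\cite{Risler}, a real analytic germ $f$ vanishes on the zero set of an ideal~$I$ exactly when $f^{2k}+b_1^2+\cdots+b_l^2\in I$ for some $k\geq 1$ and germs $b_1,\dots,b_l$. This criterion is an identity in the ring of germs itself. Moreover, in real algebra the number of squares can often be bounded in terms of the dimension alone. Pfister~\cite{Pfister} proved that a nonnegative real polynomial in $m$ variables is a sum of $2^m$ squares of rational functions, and Mah\'e~\cite{Mahe} bounded the number of squares needed to represent $-1$ on an affine variety without real points.

The $p$-adic theory rests instead on the Kochen operator
$$\gamma(x)=\frac1p\cdot\frac{\wp(x)}{\wp(x)^2-1},\qquad \wp(x)=x^p-x,$$
and on the Kochen ring of a field $F$ of characteristic zero,
$$\Lambda_F=\bigl\{f/(1-pg):\ f,g\in\Z[\gamma(F)],\ pg\neq 1\bigr\}.$$
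Aschenbrenner and Srhir~\cite{AS} carried the theorems of Kochen~\cite{Kochen} and Jarden-Roquette~\cite{JR} over from polynomials to power series. Their main theorem concerns the ring $A=\Q_p\{X\}$ of convergent power series in $X=(X_1,\dots,X_m)$, with fraction field $F$. It says that if $f\in A$ vanishes near $0$ on the common zeros of $g_1,\dots,g_n\in A$, then $f^k=g_1h_1+\cdots+g_nh_n$ with $h_i\in\Lambda_FA$. Here the $h_i$ have denominators, and there is no bound on the number of values of $\gamma$ which they involve. In this paper we remove the denominators and obtain such bounds.

\subsection*{A single form for the Nullstellensatz}
We treat four rings $A$ at once: those of convergent, formal, and restricted power series, and that of polynomials. The phrase ``for all points $a$'' has the following meaning.
$$\begin{array}{ll}
A=\Q_p\{X\}:&\text{for all $a\in\Q_p^m$ in some neighborhood of $0$;}\\
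A=\Q_p[[X]]:&\text{for all $a\in(t\,\Q_p[[t]])^m$;}\\
A=\Q_p\langle X\rangle:&\text{for all $a\in\Z_p^m$;}\\
A=\Q_p[X]:&\text{for all $a\in\Q_p^m$.}
\end{array}$$
Call a form with integer coefficients {\it anisotropic}\/ if it has no nontrivial zero over~$\Q_p$, and put
$$N(d):=\bigl(6p(d+2)\bigr)^{2d+4}.$$

\begin{theoremA}
For each $d$ there is an anisotropic form $\Phi_d\in\Z[T_0,\dots,T_N]$, with $N\leq N(d)$, which has the following property. Let $A$ be one of the four rings above, and let $f,g_1,\dots,g_n\in A$ with $\dim A/(g_1,\dots,g_n)\leq d$. Then
$$g_1(a)=\cdots=g_n(a)=0\ \Longrightarrow\ f(a)=0\qquad\text{for all points $a$}$$
if and only if there are $k\geq1$ and $b_1,\dots,b_N,h_1,\dots,h_n\in A$ such that
$$\Phi_d(f^k,b_1,\dots,b_N)=g_1h_1+\cdots+g_nh_n.$$
\end{theoremA}

\noindent
One may always take $d=m$. Thus $\Phi_d$ plays the part of a sum of a fixed number of squares. Dividing by the left-hand side gives back the identity of~\cite{AS}, now with only one element of $\Lambda_F$ in it (Theorem~\ref{thm:radical}). The same form serves for algebraic and differentially algebraic power series, over every $p$-adically closed field, and for zero sets further restricted by inequalities (Corollary~\ref{cor:subsets}).

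\subsection*{A single function for Hilbert's 17th Problem}
Pfister's theorem says that each nonnegative rational function in $m$ variables arises by substitution from the one function $T_1^2+\cdots+T_{2^m}^2$. It has the following $p$-adic counterpart.

\begin{theoremB}
For each $d$ there are $P,Q\in\Z[T_1,\dots,T_N]$, with $N\leq N(d)$, such that $Q$ has no zero in $\Q_p^N$, the function $\rho_d:=P/Q$ maps $\Q_p^N$ into $\Z_p$, and
$$\Lambda_F=\bigl\{\rho_d(b):b\in F^N\bigr\}$$
whenever $F$ is the fraction field of one of the four rings $A$ above with $m\leq d$. In particular, for $f,g\in\Q_p\{X\}$ we have $\abs{f(a)}_p\leq\abs{g(a)}_p$ near $0$ if and only if $f=g\,\rho_m(b)$ for some $b\in F^N$.
\end{theoremB}

\noindent
The function $\rho_d$ is written down in Section~\ref{sec:H17}. Anscombe, Dittmann and Fehm~\cite{ADF} measure the complexity of the elements of $\Lambda_F$ by the {\it $p$-Pythagoras number}\/~$\pi_p(F)$, and prove that it is bounded on the class of number fields. To our knowledge it was not known to be finite even for $F=\Q_p(X_1)$.

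\begin{theoremC}
For each $d$ there is an $L$ with the following property. Let $F$ be as in Theorem~B, or a field of transcendence degree at most $d$ over a $p$-adically closed field. Then each element of $\Lambda_F$ equals $f/(1-pg)$, where $f$ and $g$ are obtained by substituting $L$ elements of $\gamma(F)$ into integer polynomials whose degrees and coefficients are bounded by $L$. Moreover, $\pi_p(F)\leq L$.
\end{theoremC}

\noindent
All three theorems come from one system of equations, which forces some of its unknowns to be integral at every $p$-valuation. It is built from power sums, and this allows the number of unknowns to exceed any given power of the degree. We look for a solution among the sections of an ample line bundle on a suitable model of~$F$. Modulo~$p$ the system becomes linear, and there are enough unknowns to make the linear map surjective. Hensel's Lemma then gives an exact solution.

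Two natural strengthenings are not proved here. We do not know whether the bounds can be made independent of $d$. And since we use Hensel's Lemma in the field of constants, we get no bound for $\Q(X)$ or $\Q[[X]]$.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects facts about valuations and introduces the class of fields to which the method applies. The system of equations is defined in Section~\ref{sec:system} and solved in Section~\ref{sec:solving}. In Section~\ref{sec:H17} we construct $\rho_d$, and in Section~\ref{sec:form} the form $\Phi_d$. Theorems~A, B, C are deduced in Section~\ref{sec:series}.

\subsection*{Related work}
The qualitative results of~\cite{AS} are used, not reproved: they provide the passage from points to $p$-valuations in Section~\ref{sec:series}. For polynomials over an arbitrary field, Laksov~\cite{Laksov} has a Nullstellensatz without denominators, in which the form depends on $f$ and the ideal and need not be anisotropic. Cubides Kovacsics and Uribe Rinc\'on~\cite{CU} recently gave versions in terms of holomorphy rings. A bound of Pfister type for real formal power series is due to Benoist~\cite{Benoist}.

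Several ingredients below have older sources. Lemma~\ref{lem:powersums} is a simple case of the congruences behind the counterexamples to Artin's conjecture on $p$-adic forms, due to Arkhipov-Karatsuba~\cite{AK} and refined in~\cite{Brownawell,LM}. The formula in Lemma~\ref{lem:decomp} is the one used in~\cite[Section~4]{ADF} for number fields. We prove it for other fields with the device of Roquette's principal ideal theorem~\cite{Roquette}. The passage from fields to rings in Section~\ref{sec:form} is modeled on Mah\'e's induction on the dimension~\cite{Mahe}.

\subsection*{Notational conventions}
The prime $p$ is fixed, $d\in\N=\{0,1,2,\dots\}$, and rings are commutative with $1$. Forms have integer coefficients and positive degree. Valuations are Krull valuations, written additively and taken up to equivalence; $\cO_v$ is the valuation ring of $v$. The residue fields of a ring $C$ are the fields $\Frac(C/\mathfrak p)$, for all prime ideals $\mathfrak p$.

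\section{Valuation-Theoretic Preliminaries}\label{sec:prelim}

\noindent
{\it In this section $F$ is a field of characteristic zero.}\/ A {\it $p$-valuation}\/ on $F$ has residue field $\F_p$, and $v(p)$ is its least positive value, denoted by $1$. If $F$ has a $p$-valuation, it is called {\it formally $p$-adic.}\/ We use the following standard facts; see \cite[\S\S3, 5, 6]{PR}.
\begin{itemize}
\item[(P1)] Every $p$-valued field has a $p$-adically closed valued extension. The $p$-adically closed valued fields are henselian and elementarily equivalent to~$\Q_p$, and each extension of $p$-adically closed fields is elementary.
\item[(P2)] If $v$ is a $p$-valuation on $F$ and $a\in F$, then $\wp(a)^2\neq1$ and $v(\gamma(a))\geq0$. The ring $\Lambda_F$ is the intersection of the rings of all $p$-valuations on $F$; it equals $F$ if there are none.
\end{itemize}

\subsection{Anisotropic forms}
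For $n\geq1$ fix a form $\nu_n\in\Z[T_1,\dots,T_n]$ of degree $n$ which lifts a norm form of $\F_{p^n}$ over $\F_p$ and in which $T_1^n$ has coefficient $1$. For each valuation $v$ with residue field $\F_p$ we have
\begin{equation}\label{eq:nu}
v\bigl(\nu_n(x_1,\dots,x_n)\bigr)=n\min_i v(x_i).
\end{equation}
If $\Phi$ is an anisotropic form of degree $\delta$, then by compactness of $\Z_p$ and (P1) there is a $c\in\N$ such that in every $p$-valued field
\begin{equation}\label{eq:aniso}
v(\Phi(x))\leq c+\delta\min_i v(x_i).
\end{equation}
In particular, $\Phi$ has no nontrivial zero over any formally $p$-adic field.

\begin{lemma}\label{lem:combine}
If the forms $\Phi_1,\dots,\Phi_n$ have no nontrivial common zero over $\Q_p$, then the ideal which they generate over $\Z$ contains an anisotropic form.
\end{lemma}
\begin{proof}
Raise them to powers of equal degree and substitute these into $\nu_n$.
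\end{proof}

\begin{lemma}\label{lem:powersums}
Let $v$ be a $p$-valuation on $F$, let $M\geq1$, and let $u_1,\dots,u_n\in F$ be not all zero, where $n<p^M$. Put $\zeta:=\min_i v(u_i)$. Then for some $k=(p-1)j$ with $M\leq j<2M$,
$$v(u_1^k+\cdots+u_n^k)\leq k\zeta+M-1.$$
\end{lemma}
\begin{proof}
By scaling we arrange $\zeta=0$. Since $T$ is a unit modulo the monic polynomial $(T-1)^M$ in $\Z[T]$, there is a polynomial $E=\sum_{M\leq j<2M}c_jT^j\in\Z[T]$ with $E\equiv1\bmod (T-1)^M$. Modulo $p^M\cO_v$, the element $E(u_i^{p-1})$ is congruent to $1$ if $u_i$ is a unit and to $0$ otherwise. Hence $\sum_jc_j\sum_iu_i^{(p-1)j}$ is congruent to the number of units among the $u_i$, which lies strictly between $0$ and $p^M$. So one of the inner sums is not in $p^M\cO_v$.
\end{proof}

\subsection{Bases}
Recall that if $(B,pB)$ is a henselian pair, then $p$ lies in the Jacobson radical of $B$, and a square system of polynomial equations over $B$ has a solution in~$B$ whenever it has one modulo $p$ with invertible Jacobian \cite[Tag~09XI]{Stacks}. Examples are $p$-adically complete rings and henselian local rings with maximal ideal $pB$.

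\begin{definition}
A {\it $d$-base}\/ of $F$ is a subring $B$ of $F$ such that
\begin{itemize}
\item[(B1)] $(B,pB)$ is a henselian pair;
\item[(B2)] $B/pB$ is a finitely generated $\F_p$-algebra;
\item[(B3)] for each valuation $v$ on $F$ with $B\subseteq\cO_v$ and $v(p)>0$, the residue field of~$v$ has transcendence degree at most $d$ over $\F_p$.
\end{itemize}
\end{definition}

\noindent
To verify (B3) we use Abhyankar's inequality \cite[Theorem~1]{Abhyankar}: if a valuation on the fraction field of a noetherian local domain $R$ dominates $R$, then its rational rank plus the transcendence degree of the residue field extension is at most $\dim R$.

\begin{lemma}\label{lem:bases}
Let $\bk$ be a $p$-adically closed field.
\begin{enumerate}
\item A $d$-base of $F$ is a $(d+l)$-base of each extension of $F$ of transcendence degree at most $l$.
\item Each extension of $\bk$ of transcendence degree at most $d$ has a $d$-base.
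\item If $R$ is a noetherian henselian local domain with residue field $\bk$ and $\dim R\leq d$, then $\Frac(R)$ has a $d$-base.
\item The fraction field of $\Q_p\langle X_1,\dots,X_d\rangle$ has a $d$-base.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because the transcendence degree of a residue field extension is at most that of the field extension. The $p$-valuation ring $\cO_\bk$ of $\bk$ is a $0$-base of~$\bk$, since each larger subring contains $1/p$. So (2) follows from (1).

For (3) let $\fm$ be the maximal ideal of $R$ and $B$ the preimage of $\cO_\bk$ in $R$. As $p\in R^\times$, the ring $B$ is local with maximal ideal $pB\supseteq\fm$ and residue field $\F_p$. It is henselian: a simple root modulo $p$ of a monic polynomial lifts first to $\cO_\bk$, and then to a root in $R$, which lies in $B$. Let $v$ be as in (B3), and let $\cO'$ be the localization of $\cO_v$ at $B\setminus\fm$. This is a valuation ring containing $R$. If some $x\in\fm$ were a unit in $\cO'$, then $c/x\in\cO_v$ for some $c\in B\setminus\fm$; this is impossible, as $x/c\in\fm\subseteq pB$. So $\cO'$ dominates $R$, and its residue field $\bk'$ has transcendence degree at most $d$ over~$\bk$. The image of $\cO_v$ in $\bk'$ is a valuation ring which contains $\cO_\bk$ and has the same residue field as $\cO_v$. Since $\cO_\bk$ is a $d$-base of $\bk'$, we obtain (B3).

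For (4) take $B=\Z_p\langle X_1,\dots,X_d\rangle$. This ring is $p$-adically complete and noetherian of dimension $d+1$, and $B/pB=\F_p[X_1,\dots,X_d]$. Let $v$ be as in (B3), with center $\fq$ on $B$. Since $v$ is nontrivial, its residue field has transcendence degree at most $(\dim B_\fq-1)+\dim B/\fq\leq d$ over $\F_p$.
\end{proof}

\subsection{Valuations with residue field $\F_p$}\label{sec:H}
{\it In this subsection $B$ is a $d$-base of $F$.}\/ Let $\cW$ be the set of valuations $v$ on $F$ with $B\subseteq\cO_v$ and $v(p)>0$. Let $\cV$ be the set of those $v\in\cW$ whose residue field is $\F_p$, and put
$$H:=\bigcap_{v\in\cV}\cO_v\qquad\text{(so $H=F$ if $\cV=\emptyset$).}$$
Identifying $v$ with the characteristic function of $\cO_v$ makes $\cW$ and $\cV$ closed subsets of $\{0,1\}^F$. So they are compact, and each condition $v(a)\leq v(b)$ defines an open and closed subset. A valuation in $\cV$ need not be a $p$-valuation, as there may be values between $0$ and $v(p)$. The next two lemmas show that one value of $\gamma$ accounts for the difference.

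\begin{lemma}\label{lem:one element}
Let $\cC\subseteq\cV$ be closed and contain no $p$-valuation. Then there is an $a\in F$ with $\wp(a)\neq0,\pm1$ such that
$$v(a)=v(\wp(a))>0\ \text{ for all $v\in\cV$},\qquad 2v(a)\leq v(p)\ \text{ for all $v\in\cC$.}$$
\end{lemma}
\begin{proof}
If $\cV=\emptyset$, take $a=p$. Suppose $\cV\neq\emptyset$. For $v\in\cC$ there is a $c\in F$ with $0<v(c)<v(p)$. Replacing $c$ by $p/c$ if necessary, we get $2v(c)\leq v(p)$. The element $c'=\wp(c)/(\wp(c)^2-1)$ satisfies $v(c')=v(c)$. It also satisfies $v'(c')>0$ for every $v'\in\cV$, because $v'(\wp(c))\neq0$. By compactness we obtain $c_0=p,c_1,\dots,c_n\in F^\times$, of positive value throughout $\cV$, with $2\min_jv(c_j)\leq v(p)$ on $\cC$.

For $x,y\in F^\times$, the element $\nu_3(x,y,0)/\nu_2(x,y)$ has value $\min(v(x),v(y))$ at each $v\in\cV$, by \eqref{eq:nu}. Applying this repeatedly gives $a\in F^\times$ with $v(a)=\min_jv(c_j)$ on~$\cV$. As $v(a)>0$, we have $v(\wp(a))=v(a)$, and so $\wp(a)\neq0,\pm1$.
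\end{proof}

\begin{lemma}\label{lem:decomp}
For each $h\in\Lambda_F$ there are $h_1,h_2\in H$ and $a\in F$ with $\wp(a)^2\neq1$ such that
$$h\cdot\bigl(1-ph_2\gamma(a)^2\bigr)=h_1.$$
If $F$ is not formally $p$-adic, then there are $h_1,h_2\in H$ with $p=h_2\,\wp(h_1)^2$.
\end{lemma}
\begin{proof}
If $h\in H$, take $h_1=h$ and $h_2=a=0$. Otherwise $h\neq0$ and $\cV\neq\emptyset$. By (P2), the set $\cC=\{v\in\cV:v(h)<0\}$ contains no $p$-valuation. Take $a$ as in Lemma~\ref{lem:one element} and put $c:=p\gamma(a)^2$. On $\cV$ we have $v(c)=2v(a)-v(p)$, and hence $\min(v(1/h),v(c))\leq0$. Write $\nu_2=T_1L_1+T_2L_2$ with $L_1$, $L_2$ linear forms over~$\Z$, and put
$$h_i:=L_i(1/h,c)/\nu_2(1/h,c)\qquad(i=1,2).$$
Then $h_1,h_2\in H$ by \eqref{eq:nu}, and $1=h_1/h+h_2c$, as required.

For the second statement apply Lemma~\ref{lem:one element} to $\cC=\cV$, and put $h_1:=a$ and $h_2:=p/\wp(a)^2$.
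\end{proof}

\section{A System of Equations with Bounded Solutions}\label{sec:system}

\noindent
{\it From now on we fix $d$ and put}
$$r:=d+2,\qquad e:=r(p+1),\qquad M:=4r^2,\qquad \cK:=\{(p-1)j:M\leq j<2M\}.$$
We take $2r+1$ indeterminates
$$x=(s_0,s_1,s_2,y_1,y_1',\dots,y_{r-1},y_{r-1}'),$$
and a tuple $z$ of further indeterminates $z_{k,\mu}$, one for each $k\in\cK$ and each $\mu=(\mu_0,\dots,\mu_{r-1})\in\N^r$ with $\abs{\mu}=r(k-1)$. Let $N_0$ be the total number of indeterminates, and let $u_1,\dots,u_{N_0}$ list the $e$th powers of the entries of $x$ together with the entries of $z$. Put
$$w_0:=s_0^{p+1},\qquad w_i:=y_i^py_i'-y_i(y_i')^p\quad(1\leq i<r),\qquad w^\mu:=\prod_{i=0}^{r-1} w_i^{\mu_i}.$$
Our system consists of the polynomials
\begin{equation}\label{eq:G}
G_k:=\sum_{\abs\mu=r(k-1)}z_{k,\mu}w^\mu\;-\;p\sum_{i=1}^{N_0}u_i^k\qquad(k\in\cK).
\end{equation}
If the entries of $x$ have weight $1$ and those of $z$ have weight $e$, then $G_k$ is homogeneous of weight $ke$.

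For given $k<2pM$, the number of multiindices $\mu$ is $\binom{rk-1}{r-1}=\frac1k\binom{rk}{r}\leq3^rk^{r-1}$. Hence $z$ has at most $(6pM)^r/2p$ entries. Since $24r^2<2^{4r-1}$ for $r\geq2$, we get
\begin{equation}\label{eq:count}
N_0\leq(6pM)^r=(24pr^2)^r<p^{4r^2}=p^M.
\end{equation}
{\it In the rest of this section $v$ is a $p$-valuation on a field $F$, and $(x,z)$ denotes a nonzero point of $F^{N_0}$.}\/ We write $u_i$, $w_i$, $G_k$ for the values at this point, and put $\zeta:=\min_iv(u_i)$.

\begin{lemma}\label{lem:estimate}
If $e\,v(s_0)\geq\zeta+2$, then $v(G_k)\leq k\zeta+M$ for some $k\in\cK$.
\end{lemma}
\begin{proof}
The form $Y^pY'-Y(Y')^p$ vanishes on $\F_p^2$. So for $i\geq1$ we have $v(w_i)\geq1+(p+1)\min(v(y_i),v(y_i'))$, and thus $r\,v(w_i)\geq r+\zeta\geq\zeta+2$. By hypothesis, $r\,v(w_0)\geq\zeta+2$ as well. Therefore the first sum in \eqref{eq:G} has value at least
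$$\zeta+(k-1)(\zeta+2)=k\zeta+2(k-1)>k\zeta+M$$
for every $k\in\cK$. By \eqref{eq:count} and Lemma~\ref{lem:powersums}, for some $k\in\cK$ the remaining term has value at most $k\zeta+M$.
\end{proof}

\noindent
Let $U\in\Z[x,z]$ be the polynomial $\nu_{M+1}\bigl(1,(G_k)_{k\in\cK}\bigr)$. It takes the value $1$ at each common zero of the $G_k$.

\begin{cor}\label{cor:bounded}
\mbox{}
\begin{enumerate}
\item If $G_k=0$ for all $k\in\cK$, then $s_0\neq0$ and $s_1/s_0,\,s_2/s_0\in\cO_v$.
\item If $s_0=1$, then $v(U)\leq\min(0,v(s_1),v(s_2))$.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), the lemma gives $e\,v(s_0)\leq\zeta+1$. So $s_0\neq0$ and $e\,v(s_i/s_0)\geq-1$, whence $v(s_i/s_0)\geq0$.

In (2), we have $v(U)\leq0$ and $v(U)\leq v(G_k)$ for all $k$, by \eqref{eq:nu}. Suppose $v(s_i)<0$. Then $\zeta\leq e\,v(s_i)\leq v(s_i)-1\leq-2$. So the lemma applies, and for some~$k$,
\[v(G_k)\leq k\zeta+M\leq k(\zeta+1)\leq\zeta+1\leq v(s_i).\qedhere\]
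\end{proof}

\section{Solving the System}\label{sec:solving}

\noindent
{\it In this section $F$ is a field of characteristic zero with a $d$-base $B$, and $h_1,h_2\in H$,}\/ with notation as in Section~\ref{sec:H}. Our aim is the following.

\begin{prop}\label{prop:solve}
The polynomials $G_k$ \textup{(}$k\in\cK$\textup{)} have a common zero over $F$ with $(s_0,s_1,s_2)=(1,h_1,h_2)$.
\end{prop}

\noindent
Let $\fa$ be a finitely generated $B$-submodule of $F$ with $1\in\fa$. We write $\fa^n$ for the $B$-module spanned by the products of $n$ elements of $\fa$, with $\fa^0=B$. For $v\in\cW$ we put $v(\fa):=\min\{v(c):c\in\fa\}$; this is additive on products of such modules. With an indeterminate $\tau$, let
$$S:=\bigoplus_{n\geq0}\fa^n\tau^n\subseteq F[\tau],\qquad \overline S:=S/pS.$$
By (B2), $\overline S$ is a finitely generated graded $\F_p$-algebra, generated over $\overline S_0$ by $\overline S_1$. Let $Z\subseteq\Proj\overline S$ be the zero set of $\tau\in\overline S_1$.

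\begin{lemma}\label{lem:model}
We can choose $\fa$ such that $h_1,h_2\in\fa$, $\dim Z\leq d$, and no point of~$Z$ has residue field $\F_p$.
\end{lemma}
\begin{proof}
Say that $a\in F$ is {\it irrational at $v\in\cW$}\/ if $a\in\cO_v$ and the residue of $a$ is not in $\F_p$. This is an open condition on $v$. The valuations $v\in\cW$ with $\min(v(h_1),v(h_2))<0$ form a compact set disjoint from $\cV$. So there are $a_1,\dots,a_n\in F$ such that at each of these valuations some $a_j$ is irrational. Let $g(T):=\nu_2(T,1)$, a monic quadratic polynomial without roots modulo $p$. Adding $p$ or $2p$ to $a_j$ if necessary, we arrange $g(a_j)\neq0$. Put
$$\fb_j:=\frac{B+Ba_j+Ba_j^2}{g(a_j)},\qquad \fa:=(B+Bh_1+Bh_2)\,\fb_1\cdots\fb_n.$$
Since $1\in\fb_j$, we have $1,h_1,h_2\in\fa$. For $v\in\cW$ we have $v(\fb_j)=0$ unless $a_j$ is irrational at $v$. Consequently, if $v(\fa)<0$, then some $a_j$ is irrational at $v$.

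The scheme $\Proj S$ is covered by the affine schemes $\Spec B[\fa/s]$ with $0\neq s\in\fa$. A point of $Z$ is thus given by such an $s$ and a prime ideal $\fq$ of $B[\fa/s]$ containing $p$ and $1/s$. Let $R:=B[\fa/s]_\fq$, and take a valuation $v$ on $F$ dominating $R$. Then $v\in\cW$ and $v(\fa)=v(s)<0$. The residue field of $R$ embeds into that of $v$. So it has transcendence degree at most $d$ over $\F_p$, by (B3), and this gives $\dim Z\leq d$.

Take $j$ such that $a_j$ is irrational at $v$. Then $v(\fb_j)=v(1/g(a_j))$. Multiply $1/g(a_j)$ by an element of least value from each of the other factors of $\fa$. This yields $s'\in\fa$ with $v(s')=v(\fa)$ and $a_js'\in\fa$. Now $s'/s\in R$ has value $0$, so it is a unit of $R$, and $a_j=(a_js'/s)/(s'/s)\in R$. Hence the residue field of $R$ is not $\F_p$.
\end{proof}

\noindent
We fix $\fa$ as in the lemma. Given $l\geq1$ and $y_i,y_i'\in\overline S_l$ for $1\leq i<r$, we form the elements $w_0,\dots,w_{r-1}$ of Section~\ref{sec:system} with $s_0=\tau^l$. They have degree $(p+1)l$. If $q$ is a power of $p$, then replacing $l$, $y_i$, $y_i'$ by $ql$, $y_i^q$, $(y_i')^q$ replaces each $w_i$ by $w_i^q$, because $\overline S$ is an $\F_p$-algebra.

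\begin{lemma}\label{lem:parameters}
We can choose $l$ and $y_i,y_i'\in\overline S_l$ such that $w_0,\dots,w_{r-1}$ have no common zero on $\Proj\overline S$.
\end{lemma}
\begin{proof}
Let $Z'\subseteq Z$ be closed and nonempty. Choose a finite set $\Sigma$ of closed points of $Z'$ which meets each irreducible component of $Z'$. For all large $l$, the map from $\overline S_l$ to the product of the fibers of $\cO(l)$ at the points of $\Sigma$ is surjective, by Serre's theorems. Each fiber has dimension at least $2$ over $\F_p$, by Lemma~\ref{lem:model}. So we find a power $l$ of $p$ and $y,y'\in\overline S_l$ whose images in each of these fibers are linearly independent over $\F_p$. Then
$$y^py'-y(y')^p=y'\prod_{c\in\F_p}(y-cy')$$
vanishes at no point of $\Sigma$. Its zero set in $Z'$ therefore has smaller dimension than~$Z'$.

Starting from $Z$, the zero set of $w_0$, we reach the empty set after at most $d+1=r-1$ such steps. Any pairs not needed are taken to be zero. The degrees used are powers of $p$, so by the remark before the lemma we can make them equal.
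\end{proof}

\noindent
The next lemma provides generators in a degree which is a bounded multiple of $l$. This is what makes the number of unknowns independent of $h_1$ and $h_2$.

\begin{lemma}\label{lem:surjective}
There are $l\geq1$ and $y_i,y_i'\in\fa^l$ \textup{(}$1\leq i<r$\textup{)} such that, with $s_0=1$ and $\fc:=\fa^{el}$,
$$\fc^k=\sum_{\abs\mu=r(k-1)}w^\mu\fc\qquad\text{for all $k\geq1$.}$$
\end{lemma}
\begin{proof}
Start with the elements of Lemma~\ref{lem:parameters}, and put $l':=(p+1)l$. The graded ring $\overline S/(w_0,\dots,w_{r-1})$ is finitely generated and has empty $\Proj$. So there is an $n_0\geq l'$ with $\overline S_n=\sum_iw_i\overline S_{n-l'}$ for $n\geq n_0$. Let $q$ be a power of $p$ with $ql'\geq n_0$. For $n\geq(r+1)ql'$ we can apply this equality $rq$ times in succession. As each monomial of degree $rq$ in $w_0,\dots,w_{r-1}$ is divisible by some $w_i^q$, we get $\overline S_n=\sum_iw_i^q\overline S_{n-ql'}$. After replacing $l$, $y_i$, $y_i'$ by $ql$, $y_i^q$, $(y_i')^q$, we thus have
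$$\overline S_n=\sum_iw_i\overline S_{n-l'}\qquad\text{for all $n\geq(r+1)l'$.}$$
Since $rl'=el$, applying this $r(k-1)$ times gives $\overline S_{kel}=\sum_{\abs\mu=r(k-1)}w^\mu\overline S_{el}$.

Now $\overline S_n\cong\fa^n/p\fa^n$, with $\tau^n$ corresponding to $1$. Lift the $y_i$, $y_i'$ to $\fa^l$. Then the asserted equality holds modulo $p\fc^k$. The $B$-module $\fc^k$ is finitely generated and $p$ lies in the Jacobson radical of $B$, so Nakayama's Lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:solve}]
Take $l$, $y_i$, $y_i'$, $\fc$ as in Lemma~\ref{lem:surjective}, and put $x:=(1,h_1,h_2,y_1,y_1',\dots,y_{r-1},y_{r-1}')$. All entries of $x$ lie in $\fa^l$, so their $e$th powers lie in~$\fc$. Let $V$ be the $B$-module of all tuples $z=(z_{k,\mu})$ with entries in $\fc$, and let $V':=\bigoplus_{k\in\cK}\fc^k$. Define maps $\lambda,\phi\colon V\to V'$ by
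$$\lambda(z):=\Bigl(\sum_\mu z_{k,\mu}w^\mu\Bigr)_{k\in\cK},\qquad \phi(z):=\Bigl(\sum_iu_i^k\Bigr)_{k\in\cK}.$$
We need a $z\in V$ with $\lambda(z)=p\phi(z)$.

The map $\lambda$ is $B$-linear, and it is surjective by Lemma~\ref{lem:surjective}. Take generators $\xi_1,\dots,\xi_n$ of $V'$ and elements $\eta_j\in V$ with $\lambda(\eta_j)=\xi_j$. Expanding the $k$th powers shows that $\phi(c_1\eta_1+\cdots+c_n\eta_n)$ is a polynomial in $c\in B^n$ with coefficients in $V'$. So it equals $\sum_j\phi_j(c)\xi_j$ for certain $\phi_j\in B[T_1,\dots,T_n]$. The system
$$c_j=p\,\phi_j(c)\qquad(j=1,\dots,n)$$
has the solution $c=0$ modulo $p$, and its Jacobian matrix is the identity modulo $p$. By (B1) it has a solution $c\in B^n$. Then $z:=\sum_jc_j\eta_j$ is as required.
\end{proof}

\section{A Bound for the Kochen Ring}\label{sec:H17}

\noindent
Set $s_0=1$ in the polynomial $U$, and let $a$ be a new indeterminate. We define two polynomials over $\Z$ in $N_0$ indeterminates:
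$$P:=p\,s_1\bigl(\wp(a)^2-1\bigr)^2,\qquad Q:=p\,U\cdot\bigl(\wp(a)^2-1\bigr)^2-s_2\,\wp(a)^2.$$
Their quotient is
$$\rho_d:=\frac PQ=\frac{s_1}{U-p\,s_2\,\gamma(a)^2}.$$

\begin{theorem}\label{thm:H17}
Let $F$ be a field of characteristic zero.
\begin{enumerate}
\item If $v$ is a $p$-valuation on $F$ and $b\in F^{N_0}$, then $Q(b)\neq0$ and $\rho_d(b)\in\cO_v$.
\item If $F$ has a $d$-base, then
$$\Lambda_F=\bigl\{h\in F:\ hQ(b)=P(b)\text{ for some }b\in F^{N_0}\bigr\}.$$
\end{enumerate}
\end{theorem}
\begin{proof}
By (P2) and Corollary~\ref{cor:bounded}(2), at the point $b$ we have $\wp(a)^2\neq1$, $U\neq0$, and $v(ps_2\gamma(a)^2)>v(U)$. So $Q(b)\neq0$ and $v(\rho_d(b))=v(s_1)-v(U)\geq0$. This proves~(1), and by (P2) also the inclusion $\supseteq$ in (2).

Let $h\in\Lambda_F$, and take $h_1$, $h_2$, $a$ as in the first part of Lemma~\ref{lem:decomp}. Proposition~\ref{prop:solve} gives a point with $s_0=1$, $s_1=h_1$, $s_2=h_2$ at which $U=1$. Together with $a$ it yields $b\in F^{N_0}$ with $hQ(b)=P(b)$.
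\end{proof}

\noindent
Let $\Lambda_F^{(L)}$ be the set of elements $f/(1-pg)$ of $\Lambda_F$ with $f$, $g$ as in Theorem~C.

\begin{cor}\label{cor:pythagoras}
There is an $L$, depending only on $p$ and $d$, such that $\Lambda_F=\Lambda_F^{(L)}$ and $\pi_p(F)\leq L$ for all fields $F$ of characteristic zero which have a $d$-base.
\end{cor}
\begin{proof}
For each field $E$ of characteristic zero let $D(E)$ be the set of $h\in E$ with $hQ(b)=P(b)$ for some $b\in E^{N_0}$. By Theorem~\ref{thm:H17}(1) and (P2), we have $D(E)\subseteq\Lambda_E=\bigcup_L\Lambda_E^{(L)}$. The sets $D(E)$ and $\Lambda_E^{(L)}$ are defined by formulas independent of~$E$, and the latter increase with $L$. So the Compactness Theorem gives an $L$ with $D(E)\subseteq\Lambda_E^{(L)}$ for all $E$. Now use Theorem~\ref{thm:H17}(2).

By \cite[Section~2.2]{ADF}, $\pi_p(F)$ is the least $n$ with $\Lambda_F=R_{p,n}(F)$, for a certain increasing chain of existentially definable sets $R_{p,n}$ whose union in each $E$ is $\Lambda_E$. The same argument therefore bounds $\pi_p(F)$. (This use of compactness is taken from \cite[Section~3]{ADF}.)
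\end{proof}

\section{The Form $\Phi_d$}\label{sec:form}

\noindent
We say that a form $\Phi(T_0,\dots,T_n)$ is {\it solvable}\/ in a ring $C$ if $\Phi(1,b)=0$ for some $b\in C^n$. We construct anisotropic forms which are solvable first in fields, then in artinian rings, and finally in noetherian rings.

\begin{prop}\label{prop:fields}
There is an anisotropic form $\Psi$ in at most $N_0+(4p)^{2r}$ indeterminates which is solvable in every field of characteristic zero that has a $d$-base and is not formally $p$-adic.
\end{prop}
\begin{proof}
Adjoin to the system \eqref{eq:G} the form
$$G_0:=ps_0^{2p+1}-s_2\bigl(s_1^p-s_1s_0^{p-1}\bigr)^2.$$
The enlarged system has no nontrivial zero over $\Q_p$. Indeed, by Corollary~\ref{cor:bounded}(1) such a zero would give $p=(s_2/s_0)\,\wp(s_1/s_0)^2\in p^2\Z_p$. On the other hand, by Lemma~\ref{lem:decomp} and Proposition~\ref{prop:solve}, it has a zero with $s_0=1$ in each field of the kind described.

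It remains to remove the weights. Let $\theta=(\theta_0,\dots,\theta_n)$, with $\theta_0=s_0^e$, list the monomials of degree $e$ in $x$ and the entries of $z$. The number of the former is $\binom{e+2r}{2r}\leq(3(p+3)/2)^{2r}\leq(4p)^{2r}$. Each of the polynomials $G_0^e$ and $G_k$ ($k\in\cK$) is homogeneous of weight divisible by $e$, so it is obtained by substituting $\theta$ into a form in $T_0,\dots,T_n$. Take these forms, together with the quadrics defining the $e$th Veronese embedding in the coordinates which correspond to monomials in $x$.

A nontrivial common zero of these forms over $\Q_p$ is a scalar multiple of $\theta(x,z)$ for a nonzero point $(x,z)$ over $\Q_p$, and this point solves the enlarged system. So there is no such zero, and Lemma~\ref{lem:combine} gives an anisotropic form $\Psi$ in the ideal generated by these forms. For each zero $(x,z)$ of the enlarged system with $s_0=1$ we have $\Psi(\theta(x,z))=0$ and $\theta_0=1$.
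\end{proof}

\noindent
Fix $\Psi=\Psi(T_0,\dots,T_n)$ as in the proposition, of degree $\delta$. Take $c$ as in \eqref{eq:aniso} for~$\Psi$, and put
$$\Psi':=\Psi^2+p^{2c+1}\bigl(T_0^{2\delta}-T_{n+1}^{2\delta}\bigr).$$

\begin{lemma}\label{lem:artinian}
The form $\Psi'$ is anisotropic. If $\Psi$ is solvable in each residue field of an artinian $\Q$-algebra $C$, then $\Psi'$ is solvable in $C$.
\end{lemma}
\begin{proof}
At a nonzero point of $\Q_p^{n+1}$, the polynomial $\Psi^2+p^{2c+1}T_0^{2\delta}$ has the same valuation as $\Psi^2$, by \eqref{eq:aniso}. This valuation is finite and even, whereas $p^{2c+1}T_{n+1}^{2\delta}$ takes no value of even valuation. Hence $\Psi'$ is anisotropic.

By the Chinese Remainder Theorem there is a $b\in C^n$ such that $\Psi(1,b)$ is nilpotent. Then $1+p^{-2c-1}\Psi(1,b)^2$ is a $2\delta$th power in $C$, by the binomial series.
\end{proof}

\noindent
We now define anisotropic forms $\Psi_j$ recursively, starting with $\Psi_0:=\Psi'$. Suppose $\Psi_{j-1}(T_0,T)$ is given, of degree $\delta'$, and let $Y_0$ and $Y=(Y_1,\dots,Y_{n+1})$ be new indeterminates. The two forms
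\begin{equation}\label{eq:step}
\Psi'(Y_0,Y),\qquad \Psi_{j-1}(T_0,T)-Y_0T_0^{\delta'-1}
\end{equation}
have no nontrivial common zero over $\Q_p$. Let $\Psi_j(T_0,T,Y_0,Y)$ be an anisotropic form in the ideal which they generate.

\begin{lemma}\label{lem:noetherian}
Let $C$ be a noetherian $\Q$-algebra with $\dim C\leq j$ such that $\Psi$ is solvable in each residue field of $C$. Then $\Psi_j$ is solvable in $C$.
\end{lemma}
\begin{proof}
This is trivial for $C=0$, and the case $j=0$ is Lemma~\ref{lem:artinian}. Let $j\geq1$, and let $\Sigma$ be the set of elements of $C$ which lie in no minimal prime ideal. Then $\Sigma^{-1}C$ is artinian, so $\Psi'$ is solvable in it. Clearing denominators, and using that $\Psi'$ is homogeneous, we get $s\in\Sigma$ and a tuple $b$ over $C$ with $\Psi'(s,b)=0$. Since $\dim C/sC\leq j-1$, induction gives a tuple $b'$ over $C$ and $s'\in C$ with $\Psi_{j-1}(1,b')=ss'$. Both forms in \eqref{eq:step} vanish at $(T_0,T,Y_0,Y)=(1,b',ss',s'b)$, and hence so does $\Psi_j$.
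\end{proof}

\noindent
Put $\Phi_d:=\Psi_d$. By \eqref{eq:count}, the number $(d+1)(n+2)$ of its indeterminates is at most
$$r\bigl((24pr^2)^r+(16p^2)^r+1\bigr)\leq2^r(17p^2r^2)^r\leq(6pr)^{2r}=N(d).$$

\begin{theorem}\label{thm:abstract}
Let $C$ be a noetherian $\Q$-algebra with $\dim C\leq d$, each of whose residue fields has a $d$-base. Then the following are equivalent for $f\in C$:
\begin{enumerate}
\item each ring morphism from $C$ to a formally $p$-adic field maps $f$ to $0$;
\item $\Phi_d(f^k,b)=0$ for some $k\geq1$ and some tuple $b$ over $C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\Phi_d$ is anisotropic, (2) implies (1). Assume (1). Then no residue field of $C[1/f]$ is formally $p$-adic. By Proposition~\ref{prop:fields} and Lemma~\ref{lem:noetherian}, $\Phi_d$ is solvable in $C[1/f]$. So $f^l\,\Phi_d(f^k,b)=0$ in $C$ for some $k,l\geq1$ and some tuple $b$ over $C$. By homogeneity, $\Phi_d(f^{k+l},f^lb)=0$.
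\end{proof}

\begin{cor}\label{cor:varieties}
An affine variety of dimension at most $d$ over a $p$-adically closed field $\bk$ has no $\bk$-point if and only if it admits a $\bk$-morphism to the hypersurface $\Phi_d(1,T)=0$.
\end{cor}
\begin{proof}
Apply the theorem to the coordinate ring and $f=1$, using Lemma~\ref{lem:bases}(2). By (P1), the variety has a $\bk$-point if it has a point in a formally $p$-adic extension of~$\bk$.
\end{proof}

\section{Nullstellens\"atze for Power Series}\label{sec:series}

\noindent
{\it In this section $A$ is $\Q_p[X]$, or $\Q_p\langle X\rangle$, or the ring in $m$ indeterminates of a Weierstrass system over a $p$-adically closed field $\bk$, and $F=\Frac(A)$.}\/ Weierstrass systems are defined in \cite[Section~2]{AS}. The examples include $\Q_p\{X\}$, $\bk[[X]]$, and the rings of algebraic and of differentially algebraic power series over~$\bk$. The rings of a Weierstrass system are noetherian, regular, local and henselian, with residue field $\bk$ and completion $\bk[[X]]$ \cite[Lemmas~2.5, 2.8]{AS}. So in all cases $A$ is a regular noetherian domain of dimension $m$.

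For an ideal $I$ of $A$, let $\sqrt[p]{I}$ be the set of $f\in A$ which have a power in $I\Lambda_FA$. We quote two results of Aschenbrenner and Srhir.
\begin{itemize}
\item[(AS1)] The field $F$ is formally $p$-adic, and the kernel $\mathfrak p$ of each ring morphism from $A$ to a formally $p$-adic field satisfies $\sqrt[p]{\mathfrak p}=\mathfrak p$. (See \cite[Corollary~6.14]{AS}.)
\item[(AS2)] Let $A$ be $\Q_p\{X\}$, $\Q_p[[X]]$, or $\Q_p\langle X\rangle$, and $I=(g_1,\dots,g_n)$. If $f\in A$ satisfies the implication in Theorem~A for all points $a$, then $f\in\sqrt[p]{I}$. (See \cite[Theorems~A, C and Corollary~7.36]{AS}.)
\end{itemize}

\begin{lemma}\label{lem:residue fields}
If $\mathfrak p$ is a prime ideal of $A$ with $\dim A/\mathfrak p\leq d$, then $\Frac(A/\mathfrak p)$ has a $d$-base.
\end{lemma}
\begin{proof}
For polynomials use Lemma~\ref{lem:bases}(2), and for Weierstrass systems use Lemma~\ref{lem:bases}(3). If $A=\Q_p\langle X\rangle$, then by Noether normalization \cite[\S6.1.2]{BGR}, $A/\mathfrak p$ is a finite extension of a ring of restricted power series over $\Q_p$ in at most $d$ indeterminates. So parts (4) and (1) of Lemma~\ref{lem:bases} apply.
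\end{proof}

\begin{proof}[Proof of Theorems B and C]
By Lemma~\ref{lem:residue fields} with $\mathfrak p=0$, the field $F$ has a $d$-base when $m\leq d$. It is formally $p$-adic, so Theorem~\ref{thm:H17} gives $\Lambda_F=\rho_d(F^{N_0})$, and $N_0\leq N(d)$ by \eqref{eq:count}. For $f,g\in\Q_p\{X\}$, the inequality $\abs{f(a)}_p\leq\abs{g(a)}_p$ holds near $0$ exactly when $f\in g\Lambda_F$, by \cite[Theorem~B]{AS}. This proves Theorem~B. Theorem~C follows from Corollary~\ref{cor:pythagoras} and Lemmas~\ref{lem:bases}(2) and~\ref{lem:residue fields}.
\end{proof}

\begin{theorem}\label{thm:radical}
Let $I$ be an ideal of $A$ with $\dim A/I\leq d$. Then the following are equivalent for $f\in A$:
\begin{enumerate}
\item $f\in\sqrt[p]{I}$;
\item $\Phi_d(f^k,b)\in I$ for some $k\geq1$ and some tuple $b$ over $A$;
\item $f^k\in\rho_m(b)\,I$ for some $k\geq1$ and some tuple $b$ over $F$.
\end{enumerate}
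\end{theorem}
\begin{proof}
Assume (1). By (AS1), each morphism from $A/I$ to a formally $p$-adic field kills $f$. By Lemma~\ref{lem:residue fields} we can apply Theorem~\ref{thm:abstract} to $A/I$, and this gives (2).

Assume (2), with $f\neq0$ (the case $f=0$ is trivial). Then $g:=\Phi_d(f^k,b)$ is nonzero, since $F$ is formally $p$-adic. Take $c$ and $\delta$ as in \eqref{eq:aniso} for $\Phi_d$. By (P2), $h:=p^cf^{k\delta}/g$ lies in $\Lambda_F$, so $h$ is a value of $\rho_m$ on $F$ by Theorem~\ref{thm:H17}. As $f^{k\delta}=h\cdot p^{-c}g$, we obtain~(3). Finally, (3) implies (1) by Theorem~\ref{thm:H17}(1) and (P2).
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose the identity holds. At a common zero $a$ of the $g_i$ it gives $\Phi_d\bigl(f(a)^k,b(a)\bigr)=0$, in $\Q_p$ or in the formally $p$-adic field $\Q_p(\!(t)\!)$. Hence $f(a)=0$. (For $A=\Q_p\{X\}$ we take $a$ so close to $0$ that all series involved converge.)

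For the three rings of power series, the converse follows from (AS2) and Theorem~\ref{thm:radical}. For $A=\Q_p[X]$, a morphism from $A/(g_1,\dots,g_n)$ to a formally $p$-adic field which does not kill $f$ would, by (P1), give a common zero $a\in\Q_p^m$ of the $g_i$ with $f(a)\neq0$. So Theorem~\ref{thm:abstract} applies directly.
\end{proof}

\begin{remark}
The exponent $k$ in Theorem~A cannot be bounded. For $m=1$, the series $\Phi_d(X_1^k,b)$ has order at most $k\deg\Phi_d$, by anisotropy. So it lies in $(X_1^n)$ only if $k\geq n/\deg\Phi_d$.
\end{remark}

\noindent
We can also impose further conditions on the points, at no cost in the size of the form. Recall that for $x,y\in\Q_p$ we have $\abs x_p\leq\abs y_p$ if and only if $y^\varepsilon+px^\varepsilon$ is an $\varepsilon$th power, where $\varepsilon=2$ for odd $p$ and $\varepsilon=3$ for $p=2$. So the next corollary covers inequalities of this kind.

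\begin{cor}\label{cor:subsets}
Let $A=\Q_p\langle X\rangle$, let $f,g_1,\dots,g_n,q_1,\dots,q_l\in A$, and let $e_1,\dots,e_l\geq1$. Let $\Omega$ be the set of $a\in\Z_p^m$ such that $g_i(a)=0$ for all $i$ and $q_j(a)$ is an $e_j$th power in $\Q_p$ for all $j$. Put
$$A':=A[Y_1,\dots,Y_l]/(Y_1^{e_1}-q_1,\dots,Y_l^{e_l}-q_l).$$
Then $f$ vanishes on $\Omega$ if and only if $\Phi_m(f^k,b)\in g_1A'+\cdots+g_nA'$ for some $k\geq1$ and some tuple $b$ over $A'$.
\end{cor}
\begin{proof}
The ring $C:=A'/(g_1,\dots,g_n)$ is finite over $A$. By Lemmas~\ref{lem:bases}(1) and~\ref{lem:residue fields}, it satisfies the hypotheses of Theorem~\ref{thm:abstract} with $d=m$. Evaluation at a point of $\Omega$ extends to a morphism $C\to\Q_p$, which gives the ``if'' direction.

For the converse we use \cite[Proposition~7.34]{AS}: a first-order formula which holds for the images of finitely many elements of $A$ under a ring morphism to a $p$-adically closed field also holds in $\Q_p$ for their values at some point of $\Z_p^m$. Thus a morphism from $C$ to a formally $p$-adic field which does not kill $f$ yields an $a\in\Omega$ with $f(a)\neq0$. Now apply Theorem~\ref{thm:abstract}.
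\end{proof}

\noindent
We have no lower bound which grows with the dimension, and we leave the following open.

\begin{question}
Is there one anisotropic form which serves as $\Phi_d$ for all $d$? Is $\pi_p\bigl(\Q_p(X_1,\dots,X_m)\bigr)$ bounded as $m\to\infty$?
\end{question}

\noindent
A negative answer to the second question would show that $\pi_p$ is unbounded on the class of all fields of characteristic zero. Whether some field has infinite $p$-Pythagoras number is a problem raised in \cite[Section~2.2]{ADF}.

\begin{thebibliography}{99}

\bibitem{Abhyankar} S. Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.

\bibitem{ADF} S. Anscombe, P. Dittmann, and A. Fehm, \emph{A $p$-adic analogue of Siegel's theorem on sums of squares}, Math. Nachr. \textbf{293} (2020), 1434--1451.

\bibitem{AK} G. I. Arkhipov and A. A. Karatsuba, \emph{Local representation of zero by a form}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 948--961.

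\bibitem{AS} M. Aschenbrenner and A. Srhir, \emph{Analytic Nullstellens\"atze and the model theory of valued fields}, arXiv:2207.03979, version of March 2024.

\bibitem{Benoist} O. Benoist, \emph{Sums of squares in function fields over Henselian local fields}, Math. Ann. \textbf{376} (2020), 683--692.

\bibitem{BGR} S. Bosch, U. G\"untzer, and R. Remmert, \emph{Non-Archimedean Analysis}, Grundlehren Math. Wiss., vol.~261, Springer, 1984.

\bibitem{Brownawell} W. D. Brownawell, \emph{On $p$-adic zeros of forms}, J. Number Theory \textbf{18} (1984), 342--349.

\bibitem{CU} P. Cubides Kovacsics and S. Uribe Rinc\'on, \emph{Holomorphy rings and the Nullstellensatz over large fields}, arXiv:2610.21039 (2026).

\bibitem{JR} M. Jarden and P. Roquette, \emph{The Nullstellensatz over $p$-adically closed fields}, J. Math. Soc. Japan \textbf{32} (1980), 425--460.

\bibitem{Kochen} S. Kochen, \emph{Integer valued rational functions over the $p$-adic numbers: a $p$-adic analogue of the theory of real fields}, Proc. Sympos. Pure Math., vol.~XII, Amer. Math. Soc., 1969, 57--73.

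\bibitem{Laksov} D. Laksov, \emph{Radicals and Hilbert Nullstellensatz for not necessarily algebraically closed fields}, Enseign. Math. (2) \textbf{33} (1987), 323--338.

\bibitem{LM} D. J. Lewis and H. L. Montgomery, \emph{On zeros of $p$-adic forms}, Michigan Math. J. \textbf{30} (1983), 83--87.

\bibitem{Mahe} L. Mah\'e, \emph{Level and Pythagoras number of some geometric rings}, Math. Z. \textbf{204} (1990), 615--629.

\bibitem{Pfister} A. Pfister, \emph{Zur Darstellung definiter Funktionen als Summe von Quadraten}, Invent. Math. \textbf{4} (1967), 229--237.

\bibitem{PR} A. Prestel and P. Roquette, \emph{Formally $p$-adic Fields}, Lecture Notes in Math., vol.~1050, Springer, 1984.

\bibitem{Risler} J.-J. Risler, \emph{Le th\'eor\`eme des z\'eros en g\'eom\'etries alg\'ebrique et analytique r\'eelles}, Bull. Soc. Math. France \textbf{104} (1976), 113--127.

\bibitem{Roquette} P. Roquette, \emph{Principal ideal theorems for holomorphy rings in fields}, J. Reine Angew. Math. \textbf{262/263} (1973), 361--374.

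\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
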